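# Global regularity for slightly supercritical SQG with large data in every critical norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coti Zelati and Vicol proved that the supercritical SQG equation is globally regular for data of any given size in the norm $\|\theta_0\|_{L^2}^{\gamma/2}\|\theta_0\|_{\dot H^2}^{1-\gamma/2}$, provided the order $\gamma$ of the dissipation is close enough to $1$. We prove the same statement for the weakest scale-invariant norm, that of $\dot B^{1-\gamma}_{\infty,\infty}$. We also find the exact asymptotic range of the critical Hölder maximum principle: it holds up to size $(3.0177\ldots+o(1))/(1-\gamma)$ and fails beyond. Our main theorem uses incompressibility to pass this barrier. It admits data whose amplitude and Hölder seminorm are of order $(1-\gamma)^{-2}/|\log(1-\gamma)|$.

## 1. Introduction

We consider
$$\partial_t\theta+u\cdot\nabla\theta+\Lambda^\gamma\theta=0,\qquad u=\mathcal R^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\qquad \varepsilon:=1-\gamma>0. \tag{1}$$
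The domain $\mathbb D$ is $\mathbb R^2$ or a square torus of any size. Functions on a torus have mean zero and are viewed as periodic functions on $\mathbb R^2$. The equation is invariant under
$$\theta\mapsto \lambda^{-\varepsilon}\theta(\lambda x,\lambda^\gamma t). \tag{2}$$
Write $[f]_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$. Besides $[f]_\varepsilon$, we use the critical quantities
$$\|f\|_X=\|f\|_{L^2}^{\gamma/2}\|\Delta f\|_{L^2}^{1-\gamma/2},\qquad \|f\|_{\dot B^\varepsilon_{\infty,q}}=\big\|\big(2^{j\varepsilon}\|\Delta_jf\|_\infty\big)_{j\in\mathbb Z}\big\|_{\ell^q},$$
$$N_p(f)=\sup_Q\ \ell(Q)^{-\varepsilon}\Big(\frac1{|Q|}\int_Q|f-f_Q|^p\Big)^{1/p}.$$
Here $(\Delta_j)$ is a fixed Littlewood–Paley decomposition. The supremum is over axis-parallel squares $Q\subset\mathbb R^2$, with side $\ell(Q)$, and $f_Q$ is the average of $f$ on $Q$.

### Known results

For $\gamma=1$, smooth solutions are global [KNV, CaV, CoV, CTV]. This extends to logarithmically supercritical equations [DKSV, Ch]. For fixed $\gamma<1$ the large-data problem is open; see [Ku] for a recent account. Global regularity is known for small data in critical spaces [Mi, Ju, Do, CMZ, HK, Yu], and for certain large data with special structure [LPW, BD].

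For general large data, the best result I know is that of Coti Zelati and Vicol [CZV]. Let $R_\gamma$ be the supremum of those $R$ such that all $H^2$ data on the unit torus with $\|\theta_0\|_X\le R$ give global smooth solutions. They prove that $R_\gamma\to\infty$ as $\gamma\to1$, and their argument gives $R_\gamma\ge c/\varepsilon$.

The maximum principles of [Ki, CTV, CZV] can also be adapted to the condition $[\theta_0]_\varepsilon\le c/\varepsilon$, with $c$ unspecified. For comparison, I count that criterion as known too.

### New results

**Theorem 1.** There are absolute constants $c_0,C_0>0$ with the following property. Let
$$M\ge1,\qquad p=18+\log M,\qquad 0<1-\gamma\le c_0/M.$$
If $\theta_0\in H^{2-\gamma}(\mathbb D)$ and $N_p(\theta_0)\le M$, then the unique solution of (1) is global and is smooth for $t>0$. Moreover,
$$N_p(\theta(t))\le C_0M,\qquad \|\nabla\theta(t)\|_\infty\le (2M)^{C_0M}\,t^{-1}\qquad(t>0). \tag{3}$$
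On the torus, every continuous $\theta_0$ with $N_p(\theta_0)\le M$ has a global solution that is continuous up to $t=0$, is smooth for $t>0$, and satisfies (3).

**Theorem 2.** There is $c>0$ such that, for $0<\varepsilon\le c_0$ and $\theta_0\in H^{2-\gamma}(\mathbb D)$, each of the following conditions implies global regularity:

1. $N_1(\theta_0)\le c\,\varepsilon^{-1}|\log\varepsilon|^{-1}$;
2. $\|\theta_0\|_{\dot H^{2-\gamma}}\le c\,\varepsilon^{-1}|\log\varepsilon|^{-1/2}$;
3. $\|\theta_0\|_{\dot B^{\varepsilon}_{\infty,q}}\le c\,\varepsilon^{-1/2-1/q}|\log\varepsilon|^{-1/2}$ for some $q\in[2,\infty]$.

In particular, there is $c'>0$ such that, for every $R\ge2$, the solution is global whenever
$$\|\theta_0\|_{\dot B^{1-\gamma}_{\infty,\infty}}\le R\qquad\text{and}\qquad 1-\frac{c'}{R^2\log R}\le\gamma<1 .$$

No critical norm is weaker than this one, by the following standard observation. Suppose that $\|\cdot\|_{Y_\gamma}$ is invariant under translations and under (2). Suppose it is normalized by $|\Delta_0f(0)|\le C\|f\|_{Y_\gamma}$, with $C$ independent of $\gamma$. Applying this to $2^{j\varepsilon}f(x+2^{-j}\cdot)$ gives $\|f\|_{\dot B^\varepsilon_{\infty,\infty}}\le C\|f\|_{Y_\gamma}$. Thus **the regularity threshold tends to infinity in every such norm.**

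The third theorem shows exactly how far the Hölder maximum principle reaches. Let $K_\gamma$ be the supremum of those $K$ such that $[\theta(t)]_\varepsilon$ is nonincreasing along every smooth solution with $[\theta_0]_\varepsilon<K$. Let $\mu>0$ solve $\mu\tanh\mu=1$, and put
$$\kappa_*=2\sinh\mu=3.0177\ldots$$

**Theorem 3.** We have $\lim_{\gamma\to1}(1-\gamma)K_\gamma=\kappa_*$. If $0<\kappa<\kappa_*$ and $\varepsilon\le\varepsilon_0(\kappa)$, every $\theta_0\in H^{2-\gamma}$ with $[\theta_0]_\varepsilon\le\kappa/\varepsilon$ gives a global solution. Consequently,
$$\liminf_{\gamma\to1}\,(1-\gamma)R_\gamma\ge\tfrac{\sqrt\pi}{2}\,\kappa_*>2.67 .$$

The admissible sizes for small $\varepsilon$ compare as follows.

| Norm | From $[\theta_0]_\varepsilon\le c/\varepsilon$ | This paper |
|---|---|---|
| $X$ | $c/\varepsilon$ | $2.67/\varepsilon$ |
| $\dot H^{2-\gamma}$ | $c/\sqrt\varepsilon$ | $c/\big(\varepsilon\sqrt{\log(1/\varepsilon)}\big)$ |
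| $N_1$ | $c$ | $c/\big(\varepsilon\log(1/\varepsilon)\big)$ |
| $\dot B^{1-\gamma}_{\infty,\infty}$ | $c$ | $c/\sqrt{\varepsilon\log(1/\varepsilon)}$ |

For fixed $\gamma$, the last two norms are equivalent to $[\cdot]_\varepsilon$, but the equivalence degenerates as $\gamma\to1$. For example, let
$$f(x)=\log\max\{\operatorname{dist}(x,\mathbb Z^2),\,e^{-1/\varepsilon}\}.$$
This function has bounded BMO norm and Lipschitz constant $e^{1/\varepsilon}$. Using the first bound on squares of side at least $e^{-1/\varepsilon}$, and the second on smaller squares, gives $N_1(f)\le C$. The oscillation of $f$, however, is of order $1/\varepsilon$.

After subtracting the mean, Theorem 2 therefore admits data whose amplitude and Hölder seminorm are of order $\varepsilon^{-2}/|\log\varepsilon|$. This is far above the range $\kappa_*/\varepsilon$ of the maximum principle.

I do not settle the large-data problem for fixed $\gamma<1$. In the norm $X$ itself, the gain is an explicit constant and the order $1/\varepsilon$ is unchanged.

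**Method.** The main new step is Proposition 5, which converts mean oscillation at time $0$ into pointwise oscillation at time $1$. It localizes the $L^1\to L^\infty$ estimate for divergence-free drifts [CC] around a fluid trajectory. The drift affects only the radius of localization. That radius is polynomial in $M$ and enters with the exponent $\varepsilon+2/p$, so it costs only a constant. A maximum principle then turns the oscillation bound into a Hölder bound, which controls the drift and closes a bootstrap.

## 2. Preliminaries

Throughout, $\gamma\ge3/4$. Unless stated otherwise, constants are independent of $\gamma$, $p$, $M$ and the period. "Smooth" means belonging to $H^k(\mathbb D)$ for every $k$, and for solutions also $C^1$ in time with values in these spaces.

We use two standard facts.

* **Local theory** [Mi, Ju, Do]. For $\theta_0\in H^{2-\gamma}$ there is a unique maximal solution in $C([0,T);H^{2-\gamma})\cap L^2_{\rm loc}([0,T);H^{2-\gamma/2})$. It is smooth for $t>0$, and up to $t=0$ if $\theta_0$ is smooth.
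* **Continuation** ([CMT]; the energy argument is unchanged by dissipation). If $T<\infty$, then $\int_{T/2}^T\|\nabla\theta\|_\infty\,dt=\infty$.

On compact time intervals, a smooth solution is either periodic or decays uniformly at infinity together with its derivatives. This supplies the compactness in the first-contact arguments below.

Recall that
$$\Lambda^\gamma f(x)=\nu_\gamma\,{\rm p.v.}\!\int_{\mathbb R^2}\frac{f(x)-f(x+z)}{|z|^{2+\gamma}}dz,\qquad \mathcal R^\perp f(x)={\rm p.v.}\!\int_{\mathbb R^2}\mathcal K(z)f(x+z)\,dz,$$
where $\mathcal K(z)=(-z_2,z_1)/(2\pi|z|^3)$. The constant $\nu_\gamma>0$ is continuous in $\gamma$, and $\nu_1=1/(2\pi)$. At infinity, the second integral is the limit of smooth radial truncations.

Call $\omega:(0,\infty)\to(0,\infty)$ *admissible* if $\omega$ is nondecreasing and $\omega(r)/\sqrt r$ is nonincreasing. We allow $\omega(0+)>0$. A function $f$ *has modulus* $\omega$ if $|f(x)-f(y)|\le\omega(|x-y|)$ for all $x\neq y$. For $0<\alpha\le1/2$, the modulus
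$$\Omega_\alpha(r)=\max(r^\alpha,r^{1/2})$$
is admissible and satisfies $\int_0^r\Omega_\alpha(s)\,ds/s\le\Omega_\alpha(r)/\alpha$.

Part (b) of the next lemma is a form of the nonlinear lower bounds of [CoV].

**Lemma 4.** Let $f$ be smooth, with admissible modulus $\omega$.

(a) For $r=|x-y|$,
$$|\mathcal R^\perp f(x)-\mathcal R^\perp f(y)|\le C\omega(r)+C\int_0^r\omega(s)\frac{ds}s .$$

(b) Let $w=f(\cdot+h)-f$ or $w=h\cdot\nabla f$, and suppose that $w$ has a global maximum at $y$. Then for all $\rho>0$,
$$w(y)+|\mathcal R^\perp w(y)|\le C_1\rho^\gamma\Lambda^\gamma w(y)+C_1|h|\,\frac{\omega(\rho)}\rho, \tag{4}$$
where $C_1\ge1$ is absolute.

*Proof.* Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Put
$$\chi_r=\chi(\cdot/r),\qquad \phi_r=\chi_r\Big/\!\int\chi_r,\qquad \mathcal K_r=(\chi_r-\chi_{r/2})\mathcal K .$$
Write $T_kf(x)=\int k(z)f(x+z)\,dz$. If $k=\phi_r$ or $k=\mathcal K_r$, then $k$ is supported in $B_r$ and $|\nabla k|\le Cr^{-3}$. Hence
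$$|\nabla T_kf(x)|=\Big|\int\nabla k(z)\,\big(f(x+z)-f(x)\big)\,dz\Big|\le C\omega(r)/r .$$
Since $\omega(2^j\rho)\le2^{j/2}\omega(\rho)$, it follows that
$$\|\nabla T_{\phi_\rho}f\|_\infty+\sum_{j\ge1}\|\nabla T_{\mathcal K_{2^j\rho}}f\|_\infty\le C\omega(\rho)/\rho. \tag{5}$$
As $\mathcal K$ is odd,
$$\mathcal R^\perp f(x)=\int\chi_\rho(z)\mathcal K(z)\big(f(x+z)-f(x)\big)dz+\sum_{j\ge1}T_{\mathcal K_{2^j\rho}}f(x).$$
Taking $\rho=r$ proves (a).

For (b), let $g(z)=w(y)-w(y+z)\ge0$. Then
$$w(y)=\int\phi_\rho\, g+T_{\phi_\rho}w(y),\qquad \mathcal R^\perp w(y)=-\int\chi_\rho\mathcal K g+\sum_{j\ge1}T_{\mathcal K_{2^j\rho}}w(y).$$
We have $\phi_\rho+\chi_\rho|\mathcal K|\le C\rho^\gamma|z|^{-2-\gamma}$. So the two integrals involving $g$ are bounded in absolute value by $C\rho^\gamma\Lambda^\gamma w(y)$. By (5), the remaining terms are bounded by $C|h|\omega(\rho)/\rho$. ∎

Suppose in addition that $f(x)-f(y)=\omega(r)$, where $r=|x-y|>0$. Apply (4) with $h=x-y$ and $\rho=4C_1^2r$. The last term is then at most $\omega(r)/2$. Therefore
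$$\omega(r)+|\mathcal R^\perp f(x)-\mathcal R^\perp f(y)|\le C_2\,r^\gamma\big(\Lambda^\gamma f(x)-\Lambda^\gamma f(y)\big), \tag{6}$$
with $C_2\ge2$ absolute. We fix $\delta_0=1/(8C_2)\le1/16$.

## 3. From mean oscillation to pointwise oscillation

Let $\langle z\rangle=(1+|z|^2)^{1/2}$ and $W(z)=\langle z\rangle^{1/4}$.

**Proposition 5.** Let $A\ge1$, $0<\varepsilon\le\alpha\le1/16$ and $p\ge18$. Let $\theta$ be a smooth solution on $[0,1]$ such that
$$|\theta(x,s)-\theta(y,s)|\le A\,s^{\varepsilon/\gamma}\,\Omega_\alpha\big(s^{-1/\gamma}|x-y|\big)\qquad(0<s\le1). \tag{7}$$
Then for every $x_0\in\mathbb R^2$ and $L\ge(A/\alpha)^2$ there is $a\in\mathbb R$ such that the function
$$F(x)=\frac{\theta(x,1)-a}{W((x-x_0)/L)}$$
satisfies
$$\|F\|_{L^p(\mathbb R^2)}+\|F\|_{L^\infty(\mathbb R^2)}\le C\,L^{\varepsilon+2/p}N_p(\theta_0). \tag{8}$$
The constant $C$ is absolute. In particular, it does not depend on $A$ or $\alpha$.

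*Proof.* Put $\mathcal L=\partial_s+u\cdot\nabla+\Lambda^\gamma$. We work on $\mathbb R^2$, also in the periodic case.

**Step 1: a moving supersolution.** By (7), Lemma 4(a), and $1/(2\gamma)\le2/3$,
$$|u(x,s)-u(y,s)|\le C\frac A\alpha\,s^{-2/3}\max(1,|x-y|^{1/2}).$$
Let $Z$ solve $\dot Z=u(Z,s)$ with $Z(1)=x_0$, and set $z=(x-Z(s))/L$. Since $A/\alpha\le\sqrt L$,
$$|u(x,s)-\dot Z(s)|\le Cs^{-2/3}L\langle z\rangle .$$
We have $|\nabla W|\le W/\langle z\rangle$. We also have $|\Lambda^\gamma W|\le C$, because
$$|W(z+h)+W(z-h)-2W(z)|\le C\min(|h|^2,|h|^{1/4}).$$
As $L\ge1$ and $W\geq1$, these bounds give $|\mathcal L[W(z)]|\le b\,s^{-2/3}W(z)$ with $b$ absolute. Thus
$$V(x,s)=e^{3bs^{1/3}}W(z)$$
satisfies $\mathcal LV\ge0$ for $s>0$, and $1\le W(z)\le V\le CW(z)$.

**Step 2: an integrable subsolution.** Let $Q_k$ be the square of side $2^kL$ centered at $Z(0)$. Set $a=(\theta_0)_{Q_0}$ and
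$$v=|\theta-a|^p\,V^{1-p}.$$
The function $\Phi(\xi,\eta)=|\xi|^p\eta^{1-p}$ is convex on $\mathbb R\times(0,\infty)$ and nonincreasing in $\eta$. Applying the tangent-plane inequality under the integral that defines $\Lambda^\gamma$ gives
$$\Lambda^\gamma v\le\Phi_\xi\,\Lambda^\gamma\theta+\Phi_\eta\,\Lambda^\gamma V.$$
Hence
$$\mathcal Lv\le\Phi_\xi\,\mathcal L\theta+\Phi_\eta\,\mathcal LV\le0. \tag{9}$$
The functions $v$, $\nabla v$, $\nabla^2v$ and $s^{2/3}\partial_sv$ are $O(\langle x\rangle^{-17/4})$. We may therefore integrate (9) over $\mathbb R^2$. Since $\operatorname{div}u=0$,
$$\int v(x,s)\,dx\le I:=\int v(x,0)\,dx. \tag{10}$$

**Step 3: the bound $\|v(1)\|_\infty\le CI$.** We argue as in [CC]. By (10) we may assume $I>0$. Suppose $v(\cdot,s)$ attains its maximum $m>0$ at $x$, and define $\rho$ by $\pi\rho^2m=2I$. Then
$$\Lambda^\gamma v(x,s)\ge\nu_\gamma\rho^{-2-\gamma}(\pi\rho^2m-I)\ge c\,m\,(m/I)^{\gamma/2}.$$
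Compare $v$ with $m(s)=\beta Is^{-2/\gamma}$, which exceeds $\sup v$ for small $s$. At a first contact we would have $\partial_sv\ge m'=-2m/(\gamma s)$. But (9) gives $\partial_sv\le-c\beta^{\gamma/2}m/s$ there. This is impossible if $\beta$ is a sufficiently large absolute constant. Hence $v(\cdot,1)\le\beta I$.

**Step 4: the size of $I$.** Write $N=N_p(\theta_0)$. The averages of $\theta_0$ on $Q_k$ and $Q_{k-1}$ differ by at most $4N(2^kL)^\varepsilon$. Therefore
$$\|\theta_0-a\|_{L^p(Q_k)}\le(1+4k)\,N\,(2^kL)^{\varepsilon+2/p}.$$
Outside $Q_{k-1}$ we have $V(\cdot,0)\ge2^{(k-2)/4}$. Summing over $Q_0$ and the sets $Q_k\setminus Q_{k-1}$ gives
$$I^{1/p}\le CNL^{\varepsilon+2/p}\sum_{k\ge0}(1+4k)\,2^{k(\varepsilon+\frac9{4p}-\frac14)}\le CNL^{\varepsilon+2/p},$$
because $\varepsilon+\frac9{4p}-\frac14\le-\frac1{16}$.

Finally, $|F|\le C\,v(\cdot,1)^{1/p}$. So (8) follows from (10) and Steps 3 and 4. ∎

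## 4. From pointwise oscillation to smoothness

The next lemma uses a time-dependent modulus, as in [Ki, CZV]. It requires only a bound on oscillations, and none on $\|\theta\|_\infty$.

**Lemma 6.** Let $B\ge1$ and $0<\varepsilon\le\alpha\le\delta_0/B$. Suppose that a smooth solution has modulus $B\max(1,\sqrt r)$ at all times $t\in[1/2,1]$. Then $\theta(1)$ has modulus $2B\,\Omega_\alpha$.

*Proof.* Let $\zeta(t)=4(1-t)^2$ and $\omega(r,t)=2B\,\Omega_\alpha(r+\zeta(t))$. This modulus is admissible for each $t$. We show that
$$\theta(x,t)-\theta(y,t)<\omega(|x-y|,t)\qquad(1/2\le t<1).$$
The lemma then follows by letting $t\to1$.

Put $r=|x-y|$. The inequality holds when $r=0$. It holds by hypothesis when $r+\zeta\ge1$, and in particular at $t=1/2$. So if it fails, there is a first contact $(x,y,t)$, with $r>0$ and $r+\zeta<1$.

Near this point $\omega=2B(r+\zeta)^\alpha$. Using $|\zeta'|=4\sqrt\zeta$, we get
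$$r^\gamma\omega_r\le2B\alpha(r+\zeta)^{\alpha-\varepsilon}\le2B\alpha,\qquad r^\gamma|\omega_t|\le4\alpha(r+\zeta)^{\gamma-1/2}\,\omega\le4\alpha\,\omega .$$
At the contact, $\nabla\theta(x)=\nabla\theta(y)=\omega_r\,(x-y)/r$. Let $D=\Lambda^\gamma\theta(x)-\Lambda^\gamma\theta(y)$, which is positive by (6). Then (1) and (6) give
$$0\le\partial_t\big(\theta(x)-\theta(y)-\omega\big)\le|u(x)-u(y)|\,\omega_r+|\omega_t|-D\le(4C_2B\alpha-1)D<0.$$
This is a contradiction. ∎

The following is a quantitative version of the Hölder regularity criterion of [CW], proved in the manner of [CoV].

**Lemma 7.** Let $H\ge1$ and $\varepsilon<\alpha\le1/2$. If a smooth solution has modulus $H\Omega_\alpha$ on $[t_0,t_1]$, then
$$\|\nabla\theta(t)\|_\infty\le(4C_1^2H)^{1/(\alpha-\varepsilon)}+\frac1{t-t_0}\qquad(t_0<t\le t_1).$$

*Proof.* Write the right side as $\Gamma(t)=\rho_*^{-1}+(t-t_0)^{-1}$. Then $\rho_*<1$ and $4C_1^2H\rho_*^{\alpha-\varepsilon}=1$.

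If the bound fails, there is a first time at which $\|\nabla\theta\|_\infty=\Gamma$. At that time $\partial_e\theta(y)=\Gamma$ for some point $y$ and unit vector $e$. Define $\rho$ by $2C_1H\rho^{\alpha-1}=\Gamma$. Since $2C_1H\rho_*^{\alpha-1}\le\rho_*^{-1}<\Gamma$, we have $\rho<\rho_*$.

Let $D=\Lambda^\gamma\partial_e\theta(y)\ge0$. By (4),
$$\Gamma+|\partial_eu(y)|\le2C_1\rho^\gamma D.$$
Multiplying by $\Gamma$ gives
$$\Gamma^2+\Gamma\,|\partial_eu(y)|\le4C_1^2H\rho^{\alpha-\varepsilon}D\le D .$$
Differentiating (1), we obtain
$$\partial_t\partial_e\theta(y)\le\Gamma|\partial_eu(y)|-D\le-\Gamma^2<\Gamma'.$$
This contradicts first contact. ∎

## 5. Proof of Theorem 1

Set
$$A=C_*M,\qquad\alpha=\delta_0/A,\qquad c_0=\delta_0/(2C_*),\qquad L_0=(A/\alpha)^2=A^4/\delta_0^2,$$
where the absolute constant $C_*\ge4$ is chosen below. Then $\varepsilon\le\alpha/2$.

We have $A^{4\varepsilon}\le e^{4\varepsilon A}\le e$. The choice $p=18+\log M$ gives $A^{8/p}\le e^8\sqrt{C_*}$. Hence
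$$L_0^{\varepsilon+2/p}\le C\sqrt{C_*}, \tag{11}$$
with $C$ independent of $C_*$.

**The bootstrap.** First let $\theta_0$ be smooth, with $N_p(\theta_0)\le2M$. Let $T$ be the maximal time of existence, and define
$$\mathcal A(t)=\sup_{x\ne y}\frac{|\theta(x,t)-\theta(y,t)|}{t^{\varepsilon/\gamma}\,\Omega_\alpha(t^{-1/\gamma}|x-y|)} .$$
This function is continuous on $(0,T)$. Also $\mathcal A(t)\le t^{(\alpha-\varepsilon)/\gamma}[\theta(t)]_\alpha\to0$ as $t\to0$. We claim that $\mathcal A<A$ on $(0,T)$.

Otherwise there is a first time at which $\mathcal A=A$. The scaling (2) preserves $N_p(\theta_0)$ and replaces $\mathcal A(t)$ by $\mathcal A(\lambda^\gamma t)$. So we may assume that this time is $1$, and then (7) holds.

Apply Proposition 5 with $L=L_0$ and $x_0=y$. By (11),
$$|\theta(x,1)-\theta(y,1)|\le C\sqrt{C_*}\,M\max(1,|x-y|^{1/2}).$$
The same argument applies after rescaling any $t\in[1/2,1]$ to time $1$. Thus $\theta(t)$ has modulus $C_3\sqrt{C_*}\,M\max(1,\sqrt r)$ for all such $t$, with $C_3$ independent of $C_*$.

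Fix $C_*$ so large that $C_3\sqrt{C_*}\le C_*/4$. Lemma 6 with $B=A/4$ then gives $\mathcal A(1)\le A/2$. This contradiction proves the claim.

**The gradient bound.** Both estimates in (3) are scale invariant, so it suffices to prove them at $t=1<T$. On $[1/2,1]$ the solution has modulus $2A\,\Omega_\alpha$. Lemma 7 gives
$$\|\nabla\theta(1)\|_\infty\le(8C_1^2A)^{2/\alpha}+2\le(2M)^{C_0M}.$$
Hence the gradient bound in (3) holds on $(0,T)$. The continuation criterion gives $T=\infty$.

**The bound on $N_p$.** Let $Q$ be a square of side $r$ and center $x_0$. It suffices to find a constant $a$ with
$$\Big(\frac1{|Q|}\int_Q|\theta(1)-a|^p\Big)^{1/p}\le CMr^\varepsilon.$$

* If $r\le1$, use $\mathcal A(1)\le A$ and $\alpha\ge\varepsilon$.
* If $1\le r\le L_0$, use the $L^\infty$ part of (8) with $L=L_0$, together with (11).
* If $r\ge L_0$, use the $L^p$ part of (8) with $L=r$.

**Data in $H^{2-\gamma}$.** We have $N_p(f)\le2[f]_\varepsilon$, and $H^{2-\gamma}$ embeds in $C^\varepsilon$. By continuity in time, $N_p(\theta(t_0))\le2M$ for all small $t_0>0$. Apply the smooth case from time $t_0$, and let $t_0\to0$.

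**Continuous periodic data.** In this paragraph constants may depend on all the fixed parameters. Mollification does not increase $N_p$. So mollified data give global solutions $\theta^n$ satisfying (3).

By the Campanato–Meyers characterization of Hölder spaces, (3) bounds $\theta^n$ in $L^\infty_tC^\varepsilon$. The equation bounds $\partial_t\theta^n$ in $L_t^\infty H^{-1}$. Hence a subsequence converges locally uniformly on $\mathbb D\times[0,\infty)$.

For $k\ge3$, the Kato–Ponce commutator estimate with exponents $8$ and $8/3$, and the embedding $H^{1/4}\subset L^{8/3}$, give
$$\|[\Lambda^k,u^n\cdot\nabla]\theta^n\|_{L^2}\le C\|\nabla\theta^n\|_\infty\|\theta^n\|_{\dot H^{k+1/4}}.$$
Let $Y=\|\theta^n\|_{\dot H^k}^2$. The energy inequality, and interpolation with the bounded $L^2$ norm, yield
$$Y'+cY^{1+\gamma/(2k)}\le C\|\nabla\theta^n\|_\infty^2\,Y .$$
By (3), this bounds $Y$ on $[\tau,\infty)$ for each $\tau>0$, uniformly in $n$. The limit is therefore a smooth solution for $t>0$, and it satisfies (3). ∎

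## 6. Proof of Theorem 2

**Lemma 8.** Let $0<\varepsilon\le1/2$, $2\le p<\infty$, $2\le q\le\infty$ and $f\in H^{2-\gamma}(\mathbb D)$. Then
$$N_p(f)\le Cp\,N_1(f),\qquad N_p(f)\le C\sqrt p\;\varepsilon^{\frac1q-\frac12}\|f\|_{\dot B^\varepsilon_{\infty,q}} .$$

*Proof.* Fix a square $Q$ of side $r$. The mean oscillation of $f$ on every subsquare of $Q$ is at most $r^\varepsilon N_1(f)$. The first estimate follows from the John–Nirenberg inequality.

For the second, let $E_k$ denote averaging over the dyadic subsquares of $Q$ of side $r_k=2^{-k}r$. Put $d_k=(E_k-E_{k-1})f$ for $k\ge1$.

Bernstein's inequality gives $\|\nabla\Delta_jf\|_\infty\le C2^j\|\Delta_jf\|_\infty$. Also $\Delta_jf=\operatorname{div}F_j$ with $\|F_j\|_\infty\le C2^{-j}\|\Delta_jf\|_\infty$. By the mean value theorem and the divergence theorem, respectively,
$$\|(E_k-E_{k-1})\Delta_jf\|_\infty\le C\min\big(2^jr_k,(2^jr_k)^{-1}\big)\|\Delta_jf\|_\infty .$$
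Hence $b_k:=r_k^{-\varepsilon}\|d_k\|_\infty$ satisfies
$$b_k\le C\sum_j\min\big(2^jr_k,(2^jr_k)^{-1}\big)^{1/2}\,2^{j\varepsilon}\|\Delta_jf\|_\infty .$$
Young's inequality gives $\|b\|_{\ell^q}\le C\|f\|_{\dot B^\varepsilon_{\infty,q}}$.

The $d_k$ are martingale differences on $(Q,dx/|Q|)$, and their sum is $f-f_Q$. The Azuma–Hoeffding inequality, in moment form, gives
$$\Big(\frac1{|Q|}\int_Q|f-f_Q|^p\Big)^{1/p}\le C\sqrt p\,\Big(\sum_{k\ge1}\|d_k\|_\infty^2\Big)^{1/2}=C\sqrt p\;r^\varepsilon\Big(\sum_{k\ge1}4^{-k\varepsilon}b_k^2\Big)^{1/2}.$$
Since $\sum_{k\ge1}4^{-k\varepsilon}\le1/\varepsilon$, Hölder's inequality bounds the last factor by $\varepsilon^{1/q-1/2}\|b\|_{\ell^q}$. ∎

To prove Theorem 2, take $M=c_0/\varepsilon$ in Theorem 1. Then $p\le C|\log\varepsilon|$. If $c$ is small, Lemma 8 shows that condition 1 or condition 3 implies $N_p(\theta_0)\le M$. Condition 2 reduces to the case $q=2$, since $\|f\|_{\dot B^\varepsilon_{\infty,2}}\le C\|f\|_{\dot H^{1+\varepsilon}}$ by Bernstein's inequality.

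Finally, if $c'$ is small, then $\varepsilon\le c'/(R^2\log R)$ implies both $\varepsilon\le c_0$ and $R^2\varepsilon|\log\varepsilon|\le c^2$. This gives condition 3 with $q=\infty$. ∎

## 7. Proof of Theorem 3

We use the reflection argument of [KNV, Ki], but keep the exact kernels of both the velocity and the dissipation.

### 7.1 An exact formula at a contact point

Let $x_\pm=(\pm\frac12,0)$, $\bar z=(-z_1,z_2)$ and $\Pi=\{z_1>0\}$. For $0\le\alpha\le1/4$ and $3/4\le\gamma\le1$, define
$$h_\alpha(z)=\operatorname{sgn}(z_1)|2z_1|^\alpha,\qquad k_\gamma(z)=\nu_\gamma\big(|z-x_+|^{-2-\gamma}-|z-x_-|^{-2-\gamma}\big).$$
Note that $k_\gamma>0$ on $\Pi$. Let $d(\gamma,\alpha)=\Lambda^\gamma h_\alpha(x_+)$. By dominated convergence, $d$ is continuous. Moreover,
$$d(1,0)=\frac1\pi\int_{z_1<0}\frac{dz}{|z-x_+|^3}=\frac4\pi .$$

Suppose that $f$ is smooth, $f(x_+)-f(x_-)=1$, and $\nabla f(x_\pm)=(\alpha,0)$. Put
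$$G(z)=h_\alpha(z)-f(z)+f(\bar z).$$
Then $G$ is odd in $z_1$, and $G(z)=O(|z-x_+|^2)$ near $x_+$. Folding the singular integrals onto $\Pi$ gives
$$D_\gamma(f):=\Lambda^\gamma f(x_+)-\Lambda^\gamma f(x_-)=d(\gamma,\alpha)+\int_\Pi k_\gamma G,$$
$$U(f):=(\mathcal R^\perp f)_1(x_-)-(\mathcal R^\perp f)_1(x_+)={\rm p.v.}\!\int_\Pi z_2k_1(h_\alpha-G)=-\int_\Pi z_2k_1G .$$
The last equality holds because $h_\alpha$ and $k_1$ are even in $z_2$. The integrals converge at infinity since $z_2k_1=O(|z|^{-3})$. Thus, for every $\kappa>0$,
$$\kappa U(f)-D_\gamma(f)=\int_\Pi(-\kappa z_2k_1-k_\gamma)\,G-d(\gamma,\alpha). \tag{12}$$

When $\gamma=1$ and $\alpha=0$, the largest value of the right side subject to $0\le G\le2$ is
$$E(\kappa)=2\int_\Pi(-\kappa z_2-1)_+\,k_1\,dz-\frac4\pi .$$
To compute it, note that
$$\int_0^\infty k_1\,dz_1=\frac1{2\pi}\int_{-1/2}^{1/2}\frac{ds}{(s^2+z_2^2)^{3/2}}=\frac1{2\pi z_2^2\sqrt{z_2^2+1/4}} .$$
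Write $\kappa=2\sinh m$ and substitute $z_2=-1/(2\sinh\tau)$. This gives
$$E(\kappa)=\frac4\pi\int_0^m(\sinh m-\sinh\tau)\,d\tau-\frac4\pi=\frac4\pi\,(m\sinh m-\cosh m). \tag{13}$$
So $E(\kappa)<0$ for $\kappa<\kappa_*$, and $E(\kappa)>0$ for $\kappa>\kappa_*$.

### 7.2 Below the threshold

**Lemma 9.** For each $\kappa'\in(0,\kappa_*)$ there is $\eta>0$ such that the following holds for $0<\varepsilon,\alpha\le\eta$. Suppose that, at some time, a smooth solution satisfies
$$\theta(x)-\theta(y)=[\theta]_\alpha|x-y|^\alpha>0,\qquad\alpha[\theta]_\varepsilon\le\kappa' .$$
Then $\partial_t(\theta(x)-\theta(y))<0$ at that time.

*Proof.* By a translation, a rotation and the scaling (2), we may assume that $x=x_+$ and $y=x_-$. These operations preserve $[\theta]_\varepsilon$.

Write $\theta=bf$, where $b=\theta(x_+)-\theta(x_-)\le[\theta]_\varepsilon$. Then $[f]_\alpha=1$, and this value is attained at $(x_+,x_-)$. Hence $\nabla f(x_\pm)=(\alpha,0)$, and $0\le G\le2h_\alpha$ on $\Pi$. By (1), (12) and $\alpha b\le\kappa'$,
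$$b^{-1}\partial_t\big(\theta(x_+)-\theta(x_-)\big)=\alpha b\,U(f)-D_\gamma(f)\le2\int_\Pi(-\kappa'z_2k_1-k_\gamma)_+\,h_\alpha-d(\gamma,\alpha).$$

Near $x_+$ we have $|z_2|k_1\le C|z-x_+|^{-2}$ and $k_\gamma\ge c|z-x_+|^{-11/4}$. So the integrand vanishes on a fixed neighborhood of $x_+$. Elsewhere it is bounded by $C\langle z\rangle^{-11/4}$. By dominated convergence, the right side tends to $E(\kappa')<0$ as $(\gamma,\alpha)\to(1,0)$. ∎

Fix $\kappa<\kappa'<\kappa_*$ and let $\varepsilon$ be small. Let $\theta_0$ be smooth, with $[\theta_0]_\varepsilon\le\kappa/\varepsilon$. Note that every nonzero smooth function attains its Hölder seminorms of order in $(0,1)$.

Take $K$ with $[\theta_0]_\varepsilon<K\le\kappa'/\varepsilon$. Suppose there is a first time at which $[\theta(t)]_\varepsilon=K$. A maximizing pair at that time satisfies $\partial_t(\theta(x)-\theta(y))\ge0$. This contradicts Lemma 9 with $\alpha=\varepsilon$. Hence $[\theta(t)]_\varepsilon\le[\theta_0]_\varepsilon$. Restarting at any time shows that the seminorm is nonincreasing. Therefore $K_\gamma\ge\kappa/\varepsilon$.

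Next take $\alpha=\varepsilon\kappa'/\kappa>\varepsilon$. We now know that $\alpha[\theta(t)]_\varepsilon\le\kappa'$ throughout the lifespan. The same first-contact argument gives $[\theta(t)]_\alpha\le[\theta_0]_\alpha$. By Lemma 7 and the continuation criterion, the solution is global.

For data in $H^{2-\gamma}$, start from a small positive time and use a slightly larger $\kappa$.

### 7.3 Above the threshold

Fix $\kappa>\kappa_*$, and let
$$f_\infty(z)=\tfrac12\operatorname{sgn}(z_1)\operatorname{sgn}(z_2+1/\kappa).$$
With $\alpha=0$, the corresponding $G$ equals $2\cdot\mathbf 1_{\{z_2<-1/\kappa\}}$ on $\Pi$. This is the maximizer in the definition of $E(\kappa)$.

Mollify $f_\infty$ radially at scale $1/n$, and multiply the result by
$$\chi(z/n)\Big(1-\frac1n\,\frac{P(z)}{1+P(z)}\Big),\qquad P(z)=|z-x_+|^2|z-x_-|^2 .$$
In the periodic case, extend this function with period $4n$. The size of the torus is immaterial, by (2).

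For large $n$, the resulting smooth function $f_n$ is odd in $z_1$. It attains its extreme values $\pm\frac12$ only at $x_\pm$, modulo periods. Furthermore, $f_n\to f_\infty$ almost everywhere, and in $C^2$ near $x_\pm$. By (12) and dominated convergence,
$$\kappa U(f_n)-D_1(f_n)\to E(\kappa)>0.$$
Fix $f=f_n$ with $\kappa U(f)>D_1(f)$.

Let $(x_\varepsilon,y_\varepsilon)$ maximize $(f(x)-f(y))/|x-y|^\varepsilon$, and put $r_\varepsilon=|x_\varepsilon-y_\varepsilon|$. The maximum is at least $1$, so
$$r_\varepsilon^{\varepsilon}\le f(x_\varepsilon)-f(y_\varepsilon)\le\min\big(1,\|\nabla f\|_\infty r_\varepsilon\big).$$
Thus $r_\varepsilon\le1$, and $r_\varepsilon$ stays bounded away from zero as $\varepsilon\to0$. It follows that $f(x_\varepsilon)-f(y_\varepsilon)\to1$. Hence $(x_\varepsilon,y_\varepsilon)\to(x_+,x_-)$, after translating both points by a period if necessary.

Take $\theta_0=bf$ with $b=\kappa/(\varepsilon[f]_\varepsilon)$. Then $[\theta_0]_\varepsilon=\kappa/\varepsilon$, and
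$$\nabla\theta_0(x_\varepsilon)=\nabla\theta_0(y_\varepsilon)=\kappa\, r_\varepsilon^{\varepsilon-2}(x_\varepsilon-y_\varepsilon)\to(\kappa,0).$$
By (1),
$$b^{-1}\,\partial_t\big(\theta(x_\varepsilon,t)-\theta(y_\varepsilon,t)\big)\big|_{t=0}\to\kappa U(f)-D_1(f)>0 .$$
So for small $\varepsilon$, the seminorm $[\theta(t)]_\varepsilon$ immediately exceeds its initial value. Hence $K_\gamma\le\kappa/\varepsilon$. Together with §7.2, this proves $\varepsilon K_\gamma\to\kappa_*$.

### 7.4 The bound on $R_\gamma$

Let $f\ne0$ be a mean-zero $H^2$ function on the unit torus. Put $\sigma=\|\Delta f\|_{L^2}/\|f\|_{L^2}$ and $s_k=|2\pi k|^2/\sigma$. Then $\sum_k(1+s_k^2)|\hat f_k|^2=2\|f\|_{L^2}^2$. By Cauchy–Schwarz,
$$[f]_\varepsilon^2\le4\Big(\sum_{k\ne0}|2\pi k|^\varepsilon|\hat f_k|\Big)^2\le8\,\|f\|_{L^2}^2\,\sigma^\varepsilon\sum_{k\ne0}g(s_k),\qquad g(s)=\frac{\max(1,s^\varepsilon)}{1+s^2}.$$

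There are at most $4r^2$ lattice points with $0<|k|\le r$. For $r\ge6$ this follows from the area bound $\pi(r+2^{-1/2})^2$, and for $r<6$ from direct counting. So at most $\sigma s/\pi^2$ of the numbers $s_k$ lie in $(0,s]$. Since $g$ is nonincreasing,
$$\sum_{k\ne0}g(s_k)\le\frac{\sigma}{\pi^2}\int_0^\infty g(s)\,ds=\frac\sigma{2\pi}\,(1+o(1))\qquad(\varepsilon\to0).$$
Finally, $\|f\|_{L^2}^2\sigma^{1+\varepsilon}=\|f\|_X^2$. Therefore
$$[f]_\varepsilon\le\big(2/\sqrt\pi+o(1)\big)\|f\|_X,$$
uniformly in $f$. With §7.2, this gives $\liminf_{\gamma\to1}\varepsilon R_\gamma\ge\kappa_*\sqrt\pi/2$. ∎
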